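\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sph}{\mathbf S}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MString}{M\mathrm{String}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\BPn}{BP\langle n\rangle}
\newcommand{\Gm}{\widehat{\mathbb G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\map}{map}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
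\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{There Is No Snaith Theorem for Topological Modular Forms\\ or Morava $E$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Snaith's theorem makes complex $K$-theory a multiplicative retract of periodic $\Spinc$-bordism, compatibly with twisting by gerbes. We prove that $\tmf$, $\TMF$, $\BPn$, $E(n)$ and $E_n$, for $n\ge2$, are not multiplicative retracts of any bordism theory. This holds at every prime and for every multiplicative tangential structure, even after inverting manifolds, allowing finitely many singularities, and localizing at $K(1)$. An additive section has to use infinitely many independent manifolds, which rules out a proposed construction of a splitting of the string orientation. The obstruction is the monodromy of the Igusa tower. We also show that Westerland's $K(n)$-local Snaith theorem is optimal up to a finite extension.
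\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to show that topological modular forms, unlike $K$-theory, cannot be split off multiplicatively from any bordism theory. To a bordism theory we attach a commutative affine group scheme, and we compare this group with the Igusa tower of a formal group of height two. The comparison constrains both multiplicative and additive sections. A second argument treats the $K(n)$-local case. Our motivation comes from the twisted anomaly map of Han and Li \cite{HL}, and from the Stolz--Teichner program \cite{ST} that lies behind it.

\subsection{Background}

Han and Li pair twisted $K$-theory with twisted $\Spinc$-manifolds, and obtain a map to the Anderson dual of twisted $\Spinc$-bordism. They interpret it as the anomaly of a $1|1$-dimensional field theory. The twists on the two sides have a common origin in the ring maps
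\begin{equation}\label{eq:snaith}
\Sigma^\infty\CP^\infty_+\longrightarrow M\Spinc\longrightarrow KU,
\end{equation}
see \cite{ABG}. By Snaith's theorem \cite{Snaith}, the composite becomes an equivalence when the Bott class $\beta$ is inverted. Hence $KU$ is a retract of $M\Spinc[\beta^{-1}]$, compatibly with products and with the action of $\CP^\infty$. Each $K$-homology class thus has a preferred bordism representative, and on coefficients only the manifold $\CP^1$ is needed.

In dimension $2|1$, the Stolz--Teichner conjecture replaces $KU$ by $\TMF$. Sigma models should then realize the string orientation $\MString\to\tmf$ of \cite{AHR}, and the Anderson dual of this orientation governs anomalies \cite{TY}. One would like an analogue of \eqref{eq:snaith}, for string manifolds or for some better tangential structure.

\begin{question}\label{q}
Is $\TMF$ a multiplicative retract of some bordism theory? Is it at least an additive retract, by a section that rationally involves only finitely many manifolds?
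\end{question}

There are three lines of earlier work.

First, several connective theories are known not to be Thom spectra at the prime $2$. For $ko$ and $ku$ see Mahowald \cite{Mah}, Rudyak \cite{Rud} and Angeltveit--Hill--Lawson \cite{AHL}. Chatham \cite{Chatham} treats $\tmf$ and $H$-maps from loop spaces, and Angelini-Knoll--Chaminadour \cite{AKC} treat $\BPn$ and double loop maps. These results need no compatibility of products, but they concern equivalences, not retracts or localizations. McTague \cite{McT} shows that $\tmf$ is not a ring spectrum quotient of $\MString$.

Second, Snaith's theorem has $K(n)$-local analogues. For odd $p$, Westerland \cite{Wes} identifies a localization of $\Sigma^\infty K(\Z_p,n+1)_+$ with the homotopy fixed points of $E_n$ under the kernel of the determinant. Chatham--Hahn--Yuan \cite{CHY} study Snaith constructions on Wilson spaces and their maps to Morava $E$-theory.

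Third, it is an old conjecture that $\MString\to\tmf$ has an additive section at the prime $2$. Devalapurkar \cite{Dev} proposes to construct one by presenting $\tmf$ as a Thom spectrum over a ring spectrum $B$, which maps to $\MString$ and has the rational homotopy of $\tmf$.

\subsection{Main Results}

Fix a prime $p$. All spectra are $p$-local, and ring spectra and ring maps are understood up to homotopy. We write $\Sph$ for the sphere, $\Sph_p$ for its $p$-completion, and $K(1)=KU/p$.

\begin{defi}\label{def:bordism}
Let $f\colon X\to\mathrm{Pic}(\Sph)\simeq\Z\times BGL_1(\Sph)$ be a loop map, with Thom spectrum $Mf$. A \emph{bordism theory} is a ring spectrum $M$ with a ring map $Mf\to M$ of the following kind. There are a multiplicative set $S$ and finitely many elements $y_1,\dots,y_r$ in $\pi_{\mathrm{even}}Mf$ such that, for $h=KU$ and $h=K(1)$, their Hurewicz images are central in $h_*Mf$ and
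\[
S^{-1}h_*Mf/(y_1,\dots,y_r)\xrightarrow{\ \cong\ }h_*M .
\]
\end{defi}

This includes the bordism spectrum of every multiplicative stable tangential structure, the suspension spectrum of every loop space, and their localizations at central classes. It also includes Baas--Sullivan theories with finitely many singularities, provided these are regular on $h_*Mf$ and the theory has a compatible product.

In the next two theorems, $E$ is any one of
\begin{equation}\label{eq:list}
\tmf,\quad \TMF,\quad \BPn,\quad E(n),\quad E_n\qquad(n\ge2),
\end{equation}
where $\BPn$ is any homotopy commutative form. More generally, $E$ may be any ring spectrum with an Igusa point in the sense of Definition~\ref{def:igusa}. Our first result answers the first half of Question~\ref{q}.

\begin{thm}\label{thm:mult}
There is no bordism theory $M$ with ring maps
\[
E\longrightarrow L_{K(1)}M\longrightarrow L_{K(1)}E
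\]
whose composite is a $K(1)$-equivalence. In particular, $E$ is not a multiplicative retract of a bordism theory, even after $p$-completion.
\end{thm}

Our second result answers the other half. Here the section need not be multiplicative, and it need only be a section on $K$-homology mod $p$.

\begin{thm}\label{thm:add}
Let $w\colon M\to E$ be a ring map from a bordism theory. Let $\varphi\colon T\to M\wedge\Sph_p$ be a map of spectra such that $w\varphi$ induces a surjection $KU_0T\to KU_0E/p$. Then the image of $\pi_{\mathrm{even}}T$ in $\pi_*M\otimes\Q_p$ lies in no finitely generated subalgebra.
\end{thm}

Recall that $\pi_*\MString\otimes\Q=\Q[x_8,x_{12},x_{16},\dots]$ with $|x_i|=i$, and that $x_8$ and $x_{12}$ already account for all rational modular forms.

\begin{cor}\label{cor:string}
Let $\varphi\colon\tmf\to\MString^\wedge_2$ be any map of spectra that preserves the unit. For no $k$ is the rational image of $\varphi_*$ contained in $\Q_2[x_8,\dots,x_{4k}]$. In particular:
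\begin{enumerate}
\item[(i)] there is no ring map $\tmf\to\MString^\wedge_2$;
\item[(ii)] if $\tmf^\wedge_2$ is the Thom spectrum of a map $Y\to BGL_1(B^\wedge_2)$, where $Y$ is simply connected and rationally trivial, then the composite $Y\to BGL_1(\MString^\wedge_2)$ is not null.
\end{enumerate}
\end{cor}

By (ii), the universal property of the Thom spectrum proposed in \cite{Dev} cannot yield a section. Theorem~\ref{thm:add} also shows that the anomaly map has a kernel whenever $\pi_*M\otimes\Q$ is finitely generated (Corollary~\ref{cor:anomaly}).

These theorems use heights zero and one, so they leave room for a purely $K(n)$-local Snaith theorem. Our last result treats that case. Let $\mathbb G_n$ be the extended Morava stabilizer group, and let $\mathbb S^1_n\subset\mathbb S_n$ be the kernel of the determinant. A \emph{Snaith presentation} of a $K(n)$-local ring spectrum $R$ is a ring map $Mf\to R$ that induces a central localization in Morava $K$-homology, where $f\colon X\to BGL_1(L_{K(n)}\Sph)$ is a double loop map and $X$ is connected. Inverting any set of homotopy classes of $Mf$, including Picard-graded ones, gives such a map.

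\begin{thm}\label{thm:Kn}
Let $n\ge2$ and let $G\subset\mathbb G_n$ be a closed subgroup. If $E_n^{hG}$ has a Snaith presentation, then $G$ contains the commutator subgroup of $\mathbb S_n^1$, hence an open subgroup of $\mathbb S^1_n$. In particular $E_n$, the higher real $K$-theories and $L_{K(2)}\TMF$ have no Snaith presentation.
\end{thm}

Thus Westerland's example is the largest possible one, up to a finite extension. We do not settle whether $\MString\to\tmf$ has an additive section at the prime $2$. Corollary~\ref{cor:string} only restricts the form that such a section can take.

\medskip

The paper has three further sections. Section~\ref{sec:groups} sets up the group scheme of a bordism theory and proves two algebraic lemmas. Section~\ref{sec:igusa} introduces Igusa points and proves Theorems~\ref{thm:mult} and~\ref{thm:add} with their corollaries. Section~\ref{sec:Kn}, which can be read independently, proves Theorem~\ref{thm:Kn}.

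\section{Bordism theories and affine group schemes}\label{sec:groups}

The Thom isomorphism makes the spectrum of the homology of a Thom spectrum into a torsor under a group scheme. This point of view is that of Ando--Hopkins--Strickland \cite{AHS}. Since we assume nothing about the homology of $X$, we first pass to suitable commutative quotients. We then study Galois actions on the points of the resulting groups.

\subsection{Review of Thom spectra and $K$-homology}

We grade $K$-homology by $\Z/2$. For a ring spectrum $R$ we have $KU_0R\otimes\Q=\pi_{\mathrm{even}}R\otimes\Q$. Let $N(R)_\Q$ be the quotient of $KU_*R\otimes\Q_p$ by the ideal generated by odd elements and commutators. Put
\begin{align*}
N(R)&:=\mathrm{im}\bigl(KU_0R\otimes\Z_p\to N(R)_\Q\bigr),\\
\overline N(R)&:=K(1)_*R\big/(\text{odd elements, Bocksteins, commutators}).
\end{align*}
Then $N(R)$ is a torsion-free commutative $\Z_p$-algebra and $\overline N(R)$ is a commutative $\Fp$-algebra. If $R$ is homotopy commutative and $KU_*R$ is even and torsion-free, then $N(R)=KU_0R\otimes\Z_p$ and $\overline N(R)=KU_0R/p$.

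\begin{lem}\label{lem:kunneth}
The functors $N$ and $\overline N$ carry smash products of ring spectra to tensor products. For a bordism theory $M$, one has
\[
N(M)=\bigl(S^{-1}N(Mf)/(y_1,\dots,y_r)\bigr)/\mathrm{torsion},\qquad
\overline N(M)=S^{-1}\overline N(Mf)/(y_1,\dots,y_r).
\]
\end{lem}

\begin{proof}
The first claim is clear for $N(-)_\Q$. Every $KU$-module is a sum of shifted Moore modules, so the K\"unneth sequence splits. Hence $KU_*R\otimes KU_*R'\to KU_*(R\wedge R')$ is onto modulo torsion. As $N(R)\otimes N(R')$ is torsion-free, it is identified with $N(R\wedge R')$.

For $K(1)$, the K\"unneth map is an isomorphism of groups, and of graded rings if $p$ is odd. If $p=2$, the product $\mu$ of $K(1)$ and its opposite differ by $\mu\circ(Q\wedge Q)$, where $Q$ is the Bockstein, which is a derivation \cite{Str}. So the product of $a\otimes a'$ and $b\otimes b'$ acquires an extra term $a(Qb)\otimes(Qa')b'$. This term vanishes in $\overline N(R)\otimes\overline N(R')$. The projection to this ring therefore inverts the map $\overline N(R)\otimes\overline N(R')\to\overline N(R\wedge R')$.

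The second claim follows from Definition~\ref{def:bordism}, because $Q$ commutes with multiplication by homotopy classes.
\end{proof}

\subsection{The torsor of characters}

In this subsection $N$ stands for either of the two functors. Put $\Lambda=N(\Sigma^\infty X_+)$. By Lemma~\ref{lem:kunneth}, the diagonal and the inversion of $X$ make $\Lambda$ a commutative and cocommutative Hopf algebra. The Thom diagonal $Mf\to Mf\wedge X_+$ is a ring map, and it gives a multiplicative coaction
\[
\Delta\colon N(Mf)\longrightarrow N(Mf)\otimes\Lambda .
\]
For ring maps $z\colon N(Mf)\to F$ and $g\colon\Lambda\to F$ we write $z*g=(z\otimes g)\circ\Delta$.

\begin{prop}\label{prop:torsor}
Let $w\colon Mf\to E$ be a ring map to a homotopy commutative ring spectrum. Let $x_0\colon N(E)\to k$ be a ring map to a field of characteristic $p$, and put $\mathcal G=\Spec(k\otimes\Lambda)$. For every field $F\supset k$, the map
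\[
\mathcal G(F)\longrightarrow\Hom\bigl(N(Mf),F\bigr),\qquad g\longmapsto (x_0w)*g,
\]
is a bijection, equivariant for $k$-automorphisms of $F$.
\end{prop}

\begin{proof}
Since $X$ is grouplike, the fibre of $Mf$ over each point of $X$ represents a unit of $\pi_*Mf$. So $w$ is a Thom class, and
\[
E\wedge Mf\longrightarrow E\wedge Mf\wedge X_+\xrightarrow{\ w\ }E\wedge E\wedge X_+\longrightarrow E\wedge X_+
\]
is an equivalence \cite{MR}. Each of these maps is a ring map. Apply $N$ and base change along $x_0$. The result is an isomorphism $k\otimes N(Mf)\cong k\otimes\Lambda$, given by $(x_0w\otimes1)\circ\Delta$.
\end{proof}

\subsection{Galois actions on group schemes}

We say that an affine group scheme over a field has \emph{dimension at most $d$} if all its finite type quotients do. An action on a field is \emph{continuous} if every element has an open stabilizer.

The next lemma is the main algebraic point. Abelian covers of curves are pulled back from isogenies of commutative groups \cite{Serre}, and the lemma says that a group of finite dimension cannot account for a whole $\Z_p$-tower.

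\begin{lem}\label{lem:group}
Let $k$ be algebraically closed of characteristic $p$, and let $\mathcal G$ be a commutative affine group scheme over $k$ of dimension at most $d<\infty$. Let $\Gamma\cong\Z_p$ act continuously on a field $F\supset k$ by $k$-automorphisms. Then every $g\in\mathcal G(F)$ is fixed by an open subgroup of $\Gamma$.
\end{lem}

\begin{proof}
Choose a finite type quotient $\mathcal G_1$ of maximal dimension. The image of $g$ in $\mathcal G_1(F)$ has finitely many coordinates, so an open subgroup $\Gamma_1$ fixes it. We claim that $p^d\Gamma_1$ fixes $g$. It suffices to check this on the image $g_2$ of $g$ in each finite type quotient $\mathcal G_2$ that dominates $\mathcal G_1$.

The kernel $Z$ of $\mathcal G_2\to\mathcal G_1$ is finite, so $Z(F)=Z(k)$. Therefore
\[
c\colon\Gamma_1\longrightarrow Z(k),\qquad c(\sigma)=g_2^{-1}\sigma(g_2),
\]
is a continuous homomorphism, and its image is a finite $p$-group. The component group of $\mathcal G_2$ is constant, so $g_2$ and $\sigma(g_2)$ lie in the same component. Thus $c$ takes values in $\mathcal G_2^0(k)$.

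The reduced identity component of $\mathcal G_2$ is the product of a torus and a smooth connected unipotent group $U$ \cite{Wat}. The torus has no $k$-points of order $p$. The group $U$ is an iterated extension of at most $d$ additive groups, so it is killed by $p^d$. Hence $c$ vanishes on $p^d\Gamma_1$.
\end{proof}

The second lemma produces groups of finite dimension from rational data. The Hopf algebra $\Lambda'$ in it need not be finitely generated, as the numerical polynomials $KU_0\CP^\infty$ show.

\begin{lem}\label{lem:saturate}
Let $\Lambda$ be a torsion-free commutative Hopf algebra over $\Z_p$. Let $\Lambda'_\Q\subset\Lambda\otimes\Q$ be a finitely generated Hopf subalgebra over $\Q_p$, of Krull dimension $d$, and put $\Lambda'=\Lambda\cap\Lambda'_\Q$. Then:
\begin{enumerate}
\item[(i)] $\Lambda'$ is a Hopf subalgebra of $\Lambda$;
\item[(ii)] $\Spec(k\otimes\Lambda')$ has dimension at most $d$, for every field $k$ of characteristic $p$;
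\item[(iii)] $\Lambda''=\Lambda\otimes_{\Lambda'}\Z_p$ is torsion-free, where $\Lambda'\to\Z_p$ is the counit.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $\Lambda/\Lambda'$ is torsion-free. Hence $(\Lambda\otimes\Lambda)\cap(\Lambda'_\Q\otimes\Lambda'_\Q)=\Lambda'\otimes\Lambda'$, which gives (i).

Suppose that some elements of $\Lambda'$ satisfy a polynomial relation over $\Q_p$. After scaling, the relation is integral and nonzero mod $p$. So $\Lambda'/p$ contains at most $d$ algebraically independent elements, which gives (ii).

The map $\Lambda'/p\to\Lambda/p$ is an inclusion of commutative Hopf algebras over a field, so it is flat \cite[\S14.1]{Wat}. Since $p$ is a non-zero-divisor on $\Lambda'$ and on $\Lambda$,
\[
\Tor_1^{\Lambda'}(\Lambda,\Fp)=\Tor_1^{\Lambda'/p}(\Lambda/p,\Fp)=0 .
\]
Tensoring $0\to\Z_p\xrightarrow{p}\Z_p\to\Fp\to0$ with $\Lambda$ over $\Lambda'$ now gives (iii).
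\end{proof}

\section{Igusa monodromy and sections of orientations}\label{sec:igusa}

In this section we prove Theorems~\ref{thm:mult} and~\ref{thm:add}. In Section~\ref{sec:points} we find, for each theory in \eqref{eq:list}, a character of its $K$-homology that is moved freely by a Galois group $\Z_p$. In Sections~\ref{sec:mult} and~\ref{sec:add} we show that a section would force this character to have a nontrivial stabilizer. The corollaries follow in Section~\ref{sec:cor}.

\subsection{Igusa points}\label{sec:points}

\begin{defi}\label{def:igusa}
Let $E$ be a homotopy commutative ring spectrum with $KU_*E$ even and torsion-free, and put $A=KU_0E/p$. An \emph{Igusa point} of $E$ consists of
\begin{itemize}
\item an algebraically closed field $k$ with a ring map $x_0\colon A\to k$;
\item a field $F\supset k$ with a continuous action of $\Gamma\cong\Z_p$ by $k$-automorphisms;
\item a subring $A_1\subset A$ that is integral over a finitely generated $\Fp$-subalgebra;
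\item a ring map $x\colon A\to F$ such that $\sigma\circ x$ and $x$ differ on $A_1$ for every $\sigma\neq1$ in $\Gamma$.
\end{itemize}
\end{defi}

We use Igusa's theorem in its local form \cite[Theorem 4.3]{Katz}. Consider the universal characteristic $p$ deformation, over $k[[t]]$, of a supersingular elliptic curve. The theorem states that the Galois group of $k((t))$ acts on the $p$-adic Tate module of the generic fibre through a surjection onto $\Z_p^\times$. By duality, the same holds for its action on the isomorphisms from the formal group of the generic fibre to $\Gm$.

\begin{prop}\label{prop:igusa}
Each theory in \eqref{eq:list} has an Igusa point. So does every complex oriented, homotopy commutative $E$ with the following two properties:
\begin{itemize}
\item $E_*$ is even, torsion-free and finitely generated as a $\Z_{(p)}$-algebra;
\item $E_*$ has a point over some $k[[u]]$ at which the formal group has generic height $1$ and special height $2$.
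\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal M_E$ be the stack of Weierstrass cubics if $E=\tmf$, the stack of elliptic curves if $E=\TMF$, and $\Spec E_*/\mathbb G_m$ in the complex oriented case. The ring $MU_*E$ classifies objects of $\mathcal M_E$ with a coordinate on their formal group. For $\tmf$ this is the Hopkins--Mahowald theorem \cite{Mathew}, and the case of $\TMF$ follows by inverting the discriminant. By the Conner--Floyd isomorphism and Landweber exactness, $KU_*E$ is even and torsion-free, and $KU_0E$ classifies objects of $\mathcal M_E$ with an isomorphism from their formal group to $\Gm$.

Thus $\Spec A$ is a $\Z_p^\times$-torsor over the height one locus of $\mathcal M_E\otimes\Fp$, and $A$ is integral over the ring of functions on that locus. This ring is the degree zero part of a finitely generated graded ring: either $v_1^{-1}E_*/p$, or the ring of mod $p$ modular forms with the Hasse invariant inverted (and the discriminant, for $\TMF$). So it is finitely generated, and we may take $A_1=A$.

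In each case $\mathcal M_E$ has a point over $k[[u]]$ whose formal group $\mathcal F$ has generic height $1$ and special height $2$. For $\tmf$ and $\TMF$, take the universal deformation of a supersingular curve. For $\BPn$ and $E(n)$, take $v_1=u$ and $v_2=\dots=v_n=1$. We may enlarge $k$ so that it is algebraically closed and receives a map $x_0$ from $A$.

By Lazard's classification, the special fibre of $\mathcal F$ is the formal group of a supersingular curve. By the Serre--Tate theorem, $\mathcal F$ is pulled back from the universal deformation of that curve along a map $k[[t]]\to k[[u]]$. This map is injective, since the generic height is $1$, so $k((u))$ is a finite extension of $k((t))$.

Choose an isomorphism $\iota\colon\mathcal F\cong\Gm$ over a separable closure of $k((u))$, and let $F$ be the field generated over $k((u))$ by its coefficients. The formula $\sigma(\iota)=[\chi(\sigma)]\circ\iota$ defines an injection
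\[
\chi\colon\mathrm{Gal}\bigl(F/k((u))\bigr)\longrightarrow\Z_p^\times .
\]
Its image is open, by Igusa's theorem. Let $\Gamma$ be the preimage of $1+p^m\Z_p$ for a large $m$, and let $x\colon A\to F$ classify the generic point together with $\iota$.

If $\sigma\circ x=x$, then an automorphism of the generic point induces $[\chi(\sigma)]$ on $\mathcal F$. Such automorphisms have finite order: they are automorphisms of an elliptic curve, or scalars that fix $v_1\ne0$. Since $\Gamma$ is torsion-free, $\sigma=1$.

It remains to treat $E_n$. Complete the local ring of $\pi_0E_n/p$ at the prime $(u_1)$. The result is a power series ring in $u_1$ over a field, with generic height $1$ and special height $2$. Construct $x$ from this point as above, and let $A_1$ be the image of $KU_0E(n)/p$ under the standard ring map $E(n)\to E_n$. The case of $E(n)$ shows that $A_1$ has the required properties.
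\end{proof}

Both proofs below start from the same observation. Fix an Igusa point, let $N$ be either functor, and let $w\colon N(M)\to N(E)$ be induced by a ring map. Put $z=x\circ w\colon N(M)\to F$. By Proposition~\ref{prop:torsor}, the restriction of $z$ to $N(Mf)$ equals $(x_0w)*g$ for a unique $g\in\mathcal G(F)$. Hence, on $N(Mf)$,
\begin{equation}\label{eq:difference}
\sigma\circ z=z*h_\sigma,\qquad h_\sigma:=g^{-1}\sigma(g)\in\mathcal G(F).
\end{equation}
Both $z$ and $\sigma\circ z$ are nonzero on every element of $S$.

\subsection{Multiplicative sections}\label{sec:mult}

Here we use the functor $\overline N$, which does not distinguish a ring spectrum from its $K(1)$-localization. We apply Proposition~\ref{prop:torsor} with target $L_{K(1)}E$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Suppose that the two ring maps exist. They induce $\varphi\colon A\to\overline N(M)$ and $w\colon\overline N(M)\to A$. After composing $\varphi$ with an automorphism of $A$, we may assume that $w\varphi=\mathrm{id}$. Then $z\varphi=x$.

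Let $A_1$ be integral over $\Fp[a_1,\dots,a_m]$. Write $\varphi(a_i)=n_i/s$ with $n_i\in\overline N(Mf)$ and $s\in S$. Every finite subset of $\Lambda$ lies in a finitely generated Hopf subalgebra \cite[\S3.3]{Wat}. So we can choose such a subalgebra $\Lambda_1$ with
\[
\Delta(n_i),\ \Delta(s),\ \Delta(y_j)\ \in\ \overline N(Mf)\otimes\Lambda_1\qquad\text{for all }i,j .
\]
Let $H$ be the kernel of $\mathcal G\to\Spec(k\otimes\Lambda_1)$, and let $H^0$ be its identity component. The group $H/H^0$ is profinite, so $\mathcal G/H^0$ has finite dimension. By Lemma~\ref{lem:group}, there is $\sigma\ne1$ with $h_\sigma\in H^0(F)$.

We now move $z$ along $H^0$. Since $H^0$ is connected and $k$ is algebraically closed, the ring $C=F\otimes_k\mathcal O(H^0)_{\mathrm{red}}$ is a domain. Define
\[
b\colon\overline N(Mf)\xrightarrow{\ \Delta\ }\overline N(Mf)\otimes\Lambda\xrightarrow{\ z\otimes\mathrm{pr}\ }C .
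\]
By \eqref{eq:difference}, evaluating $b$ at the points $1$ and $h_\sigma$ of $H^0(F)$ gives $z$ and $\sigma z$. By the choice of $\Lambda_1$, the map $b$ sends $n_i$, $s$ and $y_j$ to the constants $z(n_i)$, $z(s)$ and $z(y_j)=0$. The elements of $b(S)$ are nonzero at both points. So $b$ extends to a map from $\overline N(M)$ to the domain $C'=b(S)^{-1}C$, and both points extend to $C'$.

Let $a\in A_1$. Each $b\varphi(a_i)$ lies in $F$, so $b\varphi(a)$ is algebraic over $F$. It generates a subfield of $C'$ that maps to $F$ over $F$, so it lies in $F$. Its values at the two points therefore agree:
\[
x(a)=z\varphi(a)=\sigma z\varphi(a)=\sigma x(a).
\]
This contradicts Definition~\ref{def:igusa}.
\end{proof}

\subsection{Additive sections}\label{sec:add}

Now we use the torsion-free functor $N$. An additive map gives no control over products, so we cannot argue as above. Instead we lift the two characters $z$ and $\sigma z$ to characteristic zero, where the hypothesis on the rational image applies.

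\begin{proof}[Proof of Theorem~\ref{thm:add}]
The map $\varphi$ induces an additive map $\varphi\colon KU_0T\to N(M)$. Suppose that its image lies in a finitely generated subalgebra of $N(M)_\Q$. We may take this subalgebra to be generated by $n_1,\dots,n_m\in N(Mf)$, an element $s\in S$, and $s^{-1}$. Choose a finitely generated Hopf subalgebra $\Lambda'_\Q\subset\Lambda\otimes\Q$ with
\begin{equation}\label{eq:coeff}
\Delta(n_i),\ \Delta(s),\ \Delta(y_j)\ \in\ N(Mf)_\Q\otimes\Lambda'_\Q\qquad\text{for all }i,j .
\end{equation}
Define $\Lambda'$ and $\Lambda''$ as in Lemma~\ref{lem:saturate}. The group $\Spec(k\otimes\Lambda')$ has finite dimension. By Lemma~\ref{lem:group}, some $\sigma\ne1$ fixes the image of $g$ in it. Then $h_\sigma$ restricts to the counit on $\Lambda'$, so it factors through a ring map $h_\sigma\colon\Lambda''\to F$.

Let $\mathcal O$ be the localization of $N(M)\otimes_{\Z_p}\Lambda''$ at the kernel of
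\[
z\otimes h_\sigma\colon N(M)\otimes_{\Z_p}\Lambda''\longrightarrow F .
\]
By Lemma~\ref{lem:saturate}(iii), the local ring $\mathcal O$ is torsion-free. Consider the two ring maps
\[
a,\,b\colon N(Mf)\longrightarrow\mathcal O,\qquad a(n)=n\otimes1,\qquad b(n)=(1\otimes\mathrm{pr})\Delta(n).
\]
By \eqref{eq:difference}, their composites with $\mathcal O\to F$ are $z$ and $\sigma z$. In particular both send $S$ to units.

The projection $\Lambda\to\Lambda''$ restricts to the counit on $\Lambda'$. So by \eqref{eq:coeff}, the maps $a$ and $b$ agree on $n_i$, $s$ and $y_j$, first rationally and then in $\mathcal O$. Hence both kill the $y_j$. By Lemma~\ref{lem:kunneth}, both extend to $N(M)$, and the extensions still reduce to $z$ and $\sigma z$.

Rationally, $a$ and $b$ agree on the subalgebra generated by the $n_i$ and $s^{\pm1}$. Since $\mathcal O$ is torsion-free, they agree on $\varphi(KU_0T)$. Reducing to $F$, we find
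\[
x\circ w\varphi=\sigma\circ x\circ w\varphi\qquad\text{on }KU_0T .
\]
But $w\varphi$ maps $KU_0T$ onto $A$, so $\sigma\circ x=x$. This contradicts Definition~\ref{def:igusa}.
\end{proof}

\begin{rmk}
The finiteness conditions are needed. The map $MU\to\BPn$ is onto in $K$-homology, and $\BPn$ is itself obtained from $MU$ by infinitely many singularities. The condition on the height is also needed, by Snaith's theorem. The formal group of $KU$ is multiplicative, so it has no monodromy.
\end{rmk}

\subsection{The string orientation and the anomaly map}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:string}]
Since $\MString$ has finite type, $\MString^\wedge_2=\MString\wedge\Sph_2$. Let $w$ be the string orientation. The mod $2$ cohomology of $\tmf$ has finite type and is cyclic over the Steenrod algebra \cite{Mathew}. Hence the unital map $w\varphi$ is a $2$-adic equivalence, and it induces a surjection onto $KU_0\tmf/2$. The first assertion now follows from Theorem~\ref{thm:add}.

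A ring map would have rational image generated by the images of $c_4$ and $c_6$. This proves (i).

In (ii), the inclusion of a fibre $B^\wedge_2\to\tmf^\wedge_2$ is a rational equivalence and an isomorphism on $\pi_0$. A null-homotopy of the composite would extend the ring map $B^\wedge_2\to\MString^\wedge_2$ over $\tmf^\wedge_2$. The extension is unital after scaling, and its rational image is that of $\pi_*B^\wedge_2$. This image is generated by two elements, so (ii) follows.
\end{proof}

In the differential models of \cite{YY,HL}, a flat invertible field theory over a space $Z$ is a character of a bordism group of $Z$. An orientation $w\colon M\to E$ sends a character $\chi$ of $E_m(Z)$ to the flat theory $\chi\circ w$. This is the flat part of the anomaly map. For $M=\Sigma^\infty\CP^\infty_+[\beta^{-1}]$ and $E=KU$ it loses no information, although $\pi_*M\otimes\Q=\Q[\beta^{\pm1}]$ is as small as possible.

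\begin{cor}\label{cor:anomaly}
Let $E$ have an Igusa point, and let $w\colon M\to E$ be a ring map from a bordism theory with $\pi_*M\otimes\Q$ finitely generated as an algebra. Then there are a finite complex $Z$, an integer $m$ and a nonzero character $\chi\colon E_m(Z)\to\mathbb R/\Z$ with $\chi\circ w=0$.
\end{cor}

\begin{proof}
Otherwise $M_*(Z)\to E_*(Z)$ is onto for all finite complexes $Z$. By passing to filtered colimits, it is onto for all spectra, and in particular for $KU$. This contradicts Theorem~\ref{thm:add} with $T=M$.
\end{proof}

\section{$K(n)$-local Snaith presentations}\label{sec:Kn}

In this section we prove Theorem~\ref{thm:Kn}. We first recall how the stabilizer group acts on the Morava $K$-homology of Eilenberg--Mac Lane spaces. We then show that the space $X$ in a Snaith presentation of $E_n^{hG}$ is $K(n)$-equivalent to a product of such spaces.

\subsection{Review of the Morava $K$-theory of Eilenberg--Mac Lane spaces}

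Let $E=E_n$ be the Lubin--Tate theory of a height $n$ formal group over a finite field over which all its automorphisms are defined. Let $K=E/\mathfrak m$, with a fixed associative $E$-algebra structure, and write $E^\vee_*Z=\pi_*L_{K(n)}(E\wedge Z)$.

Call a spectrum $Z$ \emph{liftable} if $E^\vee_*Z\to K_*Z$ is onto. Lifting a basis then shows that $L_{K(n)}(E\wedge Z)$ is a completed sum of shifts of $E$. So $K_*Z=E_*^\vee Z/\mathfrak m$, and $\mathbb S_n$ acts on it naturally and compatibly with smash products. Liftable spectra are closed under smash products and filtered colimits. They include all $Z$ with $K_*Z$ even \cite[Proposition 8.4]{HS}.

For a liftable ring spectrum $R$, let $\Ch(R)$ be the set of $K_*$-algebra maps $K_*R\to\overline{\mathbb F}_p\otimes K_*$, the tensor product being over $K_0$. The group $\mathbb S_n$ acts on this set by conjugation. For a loop space $X$ with $\Sigma^\infty X_+$ liftable, $\Ch(X):=\Ch(\Sigma^\infty X_+)$ is an abelian group under convolution.

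We use the computation of Ravenel--Wilson \cite{RW}, in the form given for all primes by Hopkins--Lurie \cite[\S2]{HoLu}. For $i\ge1$, the Hopf algebra $K_*K(\Z/p^j,i)$ is even. Its Dieudonn\'e module is, naturally, the $i$-th exterior power of that of $K_*K(\Z/p^j,1)$. This has the following consequences.
\begin{itemize}
\item For $i<n$ the algebra is local, and for $i>n$ it is $K_*$. In both cases $\Ch$ is trivial.
\item For $i=n$, the group $\mathbb S_n$ acts through the determinant.
\end{itemize}

\begin{lem}\label{lem:gem}
Let $X=\prod_{i\ge1}K(\pi_i,i)$, with its standard product. Then $\Sigma^\infty X_+$ is liftable, and $\mathbb S_n^1$ acts trivially on $\Ch(X)$.
\end{lem}

\begin{proof}
The functor $\Ch$ takes finite products to products, and filtered colimits to limits. So it suffices to treat $K(\pi,i)$ with $\pi$ either $\Z$ or cyclic of prime power order. The case $\pi=\Z/p^j$ was recalled above, and other primes contribute nothing. For $i\ge2$, the space $K(\Z,i)$ is $p$-adically equivalent to the colimit of the $K(\Z/p^j,i-1)$. Finally, $K(\Z,1)=S^1$ is liftable and has only the trivial character.
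\end{proof}

\subsection{Reduction to Eilenberg--Mac Lane spaces}

We need Bousfield's Key Lemma \cite[Theorem 5.3]{Bou94}, in the following case. If $Y$ is a connected $H$-space and $\map_*(Y,Y)$ is homotopically discrete, then the identity of $Y$ extends over the infinite symmetric product $SP^\infty Y$. The space $Y$ is then a retract of a product of Eilenberg--Mac Lane spaces, and so is itself such a product. The next proposition is a standard use of this lemma; compare \cite{Bou97}.

\begin{prop}\label{prop:gem}
Let $X$ be a connected double loop space such that $BX$ is $K(n)$-acyclic. Then there is a $K(n)$-equivalence of $H$-spaces from $X$ to a product $\prod_{i\ge1}K(\pi_i,i)$.
\end{prop}

\begin{proof}
Let $LX$ be the $K(n)$-homology localization of the space $X$. Localization preserves finite products, so $X\to LX$ is a map of connected double loop spaces. Put $Y=B(LX)$, which is a simply connected loop space. The map $BX\to Y$ is a $K(n)$-equivalence, since it is one in each degree of the bar construction. So $Y$ is acyclic. As $LX$ is local,
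\[
\Omega\map_*(Y,Y)\simeq\map_*(Y,LX)\simeq *.
\]
All components of the loop space $\map_*(Y,Y)$ are equivalent, so it is homotopically discrete. By the Key Lemma, $Y$ is a product of Eilenberg--Mac Lane spaces. Now loop this equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kn}]
Put $R=E^{hG}$, and let $Mf\to R$ be a Snaith presentation. Thus $S^{-1}K_*Mf\cong K_*R$ for a central multiplicative set $S$. By Devinatz--Hopkins \cite{DH}, $K_*R$ is the ring $C(\mathbb G_n/G,K_*)$ of continuous functions. The composite $Mf\to R\to E$ gives a character $\omega\in\Ch(Mf)$, which is the restriction of evaluation at the identity coset.

The same composite is a Thom class. As in Proposition~\ref{prop:torsor}, it gives a $K(n)$-local multiplicative equivalence $E\wedge Mf\simeq E\wedge X_+$. So $K_*Mf\cong K_*X$ as algebras, and $\omega$ corresponds to the augmentation.

We first show that $BX$ is acyclic. The augmentation sends $S$ to units, so
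\[
\Tor^{K_*X}(K_*,K_*)=\Tor^{S^{-1}K_*X}(K_*,K_*)=\Tor^{K_*R}(K_*,K_*)=K_* .
\]
The last equality holds because $K_*$ is the localization of $C(\mathbb G_n/G,K_*)$ at a point. The bar spectral sequence now gives $K_*BX=K_*$.

By Proposition~\ref{prop:gem} and Lemma~\ref{lem:gem}, $\Sigma^\infty X_+$ is liftable and $\mathbb S^1_n$ acts trivially on $\Ch(X)$. By the Thom isomorphism, $Mf$ is liftable and $\Ch(Mf)$ is a torsor under $\Ch(X)$. The action is induced by the Thom diagonal, so it is $\mathbb S_n$-equivariant. For $\gamma\in\mathbb S_n$, define $\chi_\gamma\in\Ch(X)$ by $\gamma\cdot\omega=\omega*\chi_\gamma$. Then
\[
\chi_{\gamma\delta}=\chi_\gamma\cdot\gamma(\chi_\delta).
\]
So $\gamma\mapsto\chi_\gamma$ is a homomorphism from $\mathbb S_n^1$ to an abelian group, and the commutator subgroup of $\mathbb S_n^1$ fixes $\omega$.

A character of $K_*R$ is determined by its restriction to $K_*Mf$. The element $\gamma$ carries evaluation at the identity coset to evaluation at $\gamma G$. Hence $G$ contains the commutator subgroup of $\mathbb S_n^1$. For $n\ge2$, the Lie algebra of $\mathbb S_n^1$ is a form of $\mathfrak{sl}_n$, and so is perfect. The closure of the commutator subgroup is therefore open in $\mathbb S_n^1$. In particular $G$ is infinite.

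Finally, $L_{K(2)}\TMF$ is a finite product of spectra $E_2^{hG}$ with $G$ finite, attached to the supersingular curves \cite[Chapter 12]{TMF}. Choose $E$ and $\omega$ from one factor. That factor of $K_*L_{K(2)}\TMF$ is a localization, so the computation of $\Tor$ is unchanged. The rest of the argument then applies and shows that $G$ is infinite, a contradiction.
\end{proof}

\end{document}
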